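\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,xcolor,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{rslt}{\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]\begin{result}}{\end{result}\end{mdframed}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\miss}{\mathsf{miss}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Certificate Complexity of Minimum Cut using Linear Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many linear measurements of the edge weights are needed to prove that a graph has a given minimum cut value. Up to an additive one, this number is the $\ell_1$-approximate cut dimension of Lee, Li, Santha and Zhang. They introduced it as a route to query lower bounds for minimum cut, showed that it can reach $2n-2$, and left open how large it can be. The best known upper bound is $O(n\log^2 n)$ [Lee, 2026].

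We show that the answer is $\Theta(n)$: every $n$-vertex graph with non-negative real weights has a certificate of $O(n)$ linear queries. The main ingredient is a hashing construction which certifies cut values of $\Lambda$ with only $O(\Lambda^{0.9})$ queries per vertex. This saving lets us pass to smaller and smaller vertex samples at a geometrically decreasing cost.
\end{abstract}

\section{Introduction}

In the query model of Rubinstein, Schramm and Weinberg~\cite{RSW}, the $n$ vertices of a graph are known, and one pays a unit cost to learn the weight of a cut. A minimum cut can be found with $\widetilde O(n)$ randomized queries~\cite{RSW,MN}, and no superlinear lower bound is known even for deterministic algorithms. Graur, Pollner, Ramaswamy and Weinberg~\cite{GPRW} proposed the \emph{cut dimension} as a lower bound technique. Lee, Li, Santha and Zhang~\cite{LLSZ} proved that it never exceeds $2n-3$. They then introduced a stronger quantity, the \emph{$\ell_1$-approximate cut dimension}, obtained the current record of $2n-2$ from it, and left open how much more it can give.

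Auza and Lee~\cite{AL} showed that this quantity equals, up to an additive one, the following certificate complexity. A \emph{linear query} is a linear functional of the vector of edge weights. Given a graph $G$ and a set of queries, a graph $G'$ on the same vertices is \emph{consistent} if its weights are non-negative and it gives the same answers as $G$. The queries, which may be chosen with full knowledge of $G$, form a \emph{certificate} if every consistent graph has the same minimum cut value as $G$. Recently, Lee~\cite{Lee} gave certificates of size $O(n\log^2 n)$, using only cut queries. This still leaves room for a lower bound such as $\Omega(n\log n)$.

\paragraph{Certificates of Linear Size.} Our main result closes the gap.

\begin{rslt}\label{r:main}
Every $n$-vertex graph with non-negative real weights has a certificate of $O(n)$ linear queries for its minimum cut value. Consequently, the largest $\ell_1$-approximate cut dimension of an $n$-vertex graph is $\Theta(n)$.
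\end{rslt}

\noindent
So a superlinear lower bound in the linear query model, if there is one, has to come from the difficulty of \emph{finding} a certificate. Our proof uses general linear queries, and we leave open whether $O(n)$ cut queries also suffice. We make no attempt to optimize the constant, which is very large.

\paragraph{Certifying More Than One Pays For.} Lee's certificate uses flows at $\log n$ scales, and each flow may touch every vertex. It is tempting to handle the larger scales inside a vertex sample. However, keeping a $1/M$ fraction of the vertices also divides the degrees by $M$. If certifying a cut value of $\Lambda$ times the degree costs $\Lambda$ queries per vertex, then sampling gains nothing. Our second result breaks this tie.

\begin{rslt}\label{r:crude}
Let $\Lambda$ be large. In a bipartite graph with $N$ vertices and weighted degrees at most $1$, one can set aside edges of total weight $\Lambda^{-0.01}N$ so that $O(\Lambda^{0.9}N)$ linear queries certify the following: every cut whose remaining edges weigh more than $\Lambda^{1.2}$ has value more than $\Lambda$.
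\end{rslt}

\noindent
We hash the edges into $r^2$ signed flows so that each vertex meets at most $2r$ of them. A set of $k$ vertices, with $r\ll k\ll r^2$, then puts about $k/r$ terms into each flow. These cancel only down to their square root, and so the flows together certify a value of about $\sqrt{kr}\gg r$. Section~\ref{sec:crude} proves Result~\ref{r:crude}. Section~\ref{sec:exact} sharpens it to a certificate that is accurate on all small cuts, and then makes it exact using the structure of near-minimum cuts.

\subsection{Related Works}

For simple graphs, Apers et al.~\cite{AEG} find a minimum cut with $O(n)$ randomized cut queries. Deterministically, Anand, Saranurak and Wang~\cite{ASW} gave an $\widetilde O(n^{5/3})$ bound, which Kenneth-Mordoch~\cite{KM} improved to $\widetilde O(n^{3/2})$. Lee~\cite{Lee} obtains $\widetilde O(n^{3/2})$ for weighted graphs. His paper is the closest to ours. It also shows that one flow can be certified with $O(n)$ cut queries, and we likewise bound cuts from below by the divergences of flows.

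Several of our ingredients are familiar from elsewhere. The hashing is the CountSketch of Charikar, Chen and Farach-Colton~\cite{CCF}, read in the $\ell_1$ norm as by Verbin and Zhang~\cite{VZ}. Lemma~\ref{l:cluster} is a variant of the usual expander decomposition~\cite{KVV}. Moving the endpoints of edges to a few representatives is in the spirit of M\k{a}dry's $j$-trees~\cite{Madry}. The Monge property of cuts was exploited in~\cite{MN,GMW}. Our final step is a certificate version of the search in staircase Monge matrices, for which Chan~\cite{Chan} gave a linear-time randomized algorithm.

\section{A Crude Certificate for Large Cuts}\label{sec:crude}

We begin with some notation. Degrees are always weighted. We write $\cut(S)$ for the weight of the cut $S$ in $G$, and $w(v,T)$ for the weight between a vertex $v$ and a set $T$. A prime denotes the same quantity in a consistent graph $G'$. Queries \textbf{certify} a statement if it holds for every consistent $G'$ and every $S$.

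A graph $H$ is \textbf{derived} from $G$ if its weights are fixed non-negative linear combinations of the weights of the edges of $G$. Pairs of weight zero in $G$ do not count as edges. Applying the same combinations to $G'$ gives a graph $H'$, and a query to $H$ is a query to $G$. We write $\cut_H$, $\cut'_H$, $\deg_H$ and $\deg'_H$ accordingly. The simplest example is a set $F$ of edges, for which $\cut'_F(S)\le \cut'(S)$.

Given a partition of the vertices into \textbf{clusters} and a set $S$, the \textbf{minority} of a cluster $X$ is the smaller of $X\cap S$ and $X\setminus S$, with ties broken arbitrarily. If $Y$ is the union of the minorities, then an edge inside a cluster crosses $S$ exactly when it crosses $Y$.

The plan is as follows. We recursively certify a vertex sample, and lift that certificate to the whole graph. Lifting weakens the guarantee, but it still leaves us with clusters whose minorities are small. A separate certificate for small sets then restores the guarantee.

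\subsection{Subroutines}

We use the following discrepancy bound.

\begin{lemma}[Harvey~\cite{Harvey}]\label{l:harvey}
Let $R\ge4$, and let $A$ be a matrix with entries in $[-1,1]$ whose rows and columns have $\ell_1$ norm at most $R$. There is a sign vector $y$ with $\|Ay\|_\infty=O(\sqrt{R\log R})$.
\end{lemma}

The next lemma turns a bound on a cut into a bound on its minority.

\begin{lemma}\label{l:cluster}
Let $F$ be a graph on at most $N$ vertices, and let $B\ge1$ and $0<\psi\le1$. There is a partition into clusters such that the edges between clusters weigh at most $\psi N(\log_2(B/\psi)+4)$, and every $S$ with $\cut_F(S)\le B$ has at most $B/\psi$ minority vertices in total.
\end{lemma}
\begin{proof}
Let $\kappa=2B/\psi$, and start with one cluster. Suppose a cluster $X$ has a subset $Y$ with $0<|Y|\le|X|/2$ and $w(Y,X\setminus Y)<\psi\min(|Y|,\kappa)$. Split $Y$ off, charge $\psi\min(1,\kappa/|Y|)$ to each of its vertices, and repeat. The successive sets in which a vertex is charged at least halve in size, so its total charge is at most $\psi(\log_2\kappa+3)$. At the end, the minorities $Y_X$ of $S$ satisfy $\sum_X\psi\min(|Y_X|,\kappa)\le B<\psi\kappa$. Hence $\sum_X|Y_X|\le B/\psi$.
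\end{proof}

\subsection{Small Sets via Hashing}

In the rest of this section, $\Lambda$ exceeds a sufficiently large absolute constant. We set $K=\Lambda^{1.25}$, let $r$ be the power of two in $[\Lambda^{0.9},2\Lambda^{0.9})$, and put $\rho=\sqrt{6K/r}=O(\Lambda^{0.175})$.

Fix an edge set $E$ on $N$ vertices. A \textbf{sketch} gives each vertex $v$ a class $\cl(v)\in[r]$ and, for each $i\in[r]$, a bucket $h_v(i)\in[r]$ and a sign $\sigma_v(i)\in\{\pm1\}$. View each edge of $E$ as two opposite arcs. For a vertex set $Y$, define
\[
b_{ij}(Y)=\sum_{(v,u):\ \cl(u)=i,\ h_v(i)=j}\sigma_v(i)\,w_{vu}\,\big(\one_Y(v)-\one_Y(u)\big),
\qquad \Phi(Y)=\sum_{i,j\in[r]}|b_{ij}(Y)|.
\]

\begin{lemma}\label{l:sketch}
For any sketch, $2rN$ queries certify that $\Phi(Y)\le2\,\cut'_E(Y)$ for all $Y$.
\end{lemma}
\begin{proof}
The functional $b_{ij}(\{v\})$ is identically zero unless $j=h_v(i)$ or $i=\cl(v)$. Query all the others. Since $b_{ij}(Y)=\sum_{v\in Y}b_{ij}(\{v\})$, the value $\Phi(Y)$ is the same in $G$ and $G'$. Only arcs crossing $Y$ contribute to it, and each arc occurs in one $b_{ij}$.
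\end{proof}

We now show that random buckets and signs do not cancel too much.

\begin{lemma}\label{l:hash}
Let $z_i(v)$, for $i\in[r]$ and $v$ in a finite index set, be real numbers. Let $Z$ be a set of at most $K$ indices. Suppose the pairs $(h_v(i),\sigma_v(i))$ with $v\in Z$ are independent and uniform, and all the other pairs are fixed. Then $\Psi=\sum_{i,j}\big|\sum_{v:h_v(i)=j}\sigma_v(i)z_i(v)\big|$ satisfies, for $t>0$,
\[
\Pr\Big[\Psi<\frac1\rho\sum_{i,\,v\in Z}|z_i(v)|-t\Big]\le\exp\Big(-\frac{t^2}{2\sum_{i,\,v\in Z}z_i(v)^2}\Big).
\]
\end{lemma}
\begin{proof}
Condition on the buckets, and consider a bucket with $m\ge1$ members of $Z$. Adding a constant to a symmetric random variable does not decrease its mean absolute value. So by the Khintchine and Cauchy--Schwarz inequalities, the bucket contributes in expectation at least $\sum|z_i(v)|/\sqrt{3m}$, summed over these members. The bucket containing a given $v\in Z$ has $\E m\le1+K/r\le2K/r$. Jensen's inequality now gives $\E\Psi\ge\rho^{-1}\sum_{i,v\in Z}|z_i(v)|$. Changing one pair changes $\Psi$ by at most $2|z_i(v)|$, so McDiarmid's inequality finishes the proof.
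\end{proof}

There are too many sets of size $K$ for a union bound. We get around this in two different ways, depending on the weights of the edges.

\begin{lemma}[Small sets]\label{l:small}
Let $G$ have $N$ vertices and degrees at most $1$. There is an edge set $F$, omitting weight at most $3\Lambda^{-0.1}N$, and there are $O(\Lambda^{0.9}N)$ queries certifying
\[
|Y|\le K\ \text{ and }\ \cut'(Y)\le\Lambda\quad\Longrightarrow\quad\cut_F(Y)\le\Lambda^{1.2}.
\]
\end{lemma}
\begin{proof}
Call an edge \emph{heavy} if its weight is at least $1/r$, \emph{light} if it is below $\Lambda^{-20}$, and \emph{medium} otherwise. We query the at most $rN$ heavy edges and put them in $F$. They contribute at most $\Lambda$ to $\cut_F(Y)$. It suffices to show that each of the other two kinds contributes $O(\Lambda^{1.175})$.

\smallskip\noindent\textbf{Medium edges.}
Let $q(v)=\sum_i w(v,\cl^{-1}(i))^2$, counting medium edges only. For uniformly random classes, $\E q(v)\le\sum_uw_{vu}^2+1/r\le2/r$. Fix classes with $\sum_vq(v)\le2N/r$. Drop the medium edges at the at most $2\Lambda^{-0.1}N$ vertices with $q(v)>\Lambda^{0.1}/r$. In the remaining set $E$ of medium edges, every vertex has $q(v)\le\Lambda^{-0.8}$ and at most $\Lambda^{20}$ neighbors.

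Choose all buckets and signs at random. For a vertex set $Z$, the quantity $\Phi(Z)$ is the $\Psi$ of Lemma~\ref{l:hash} with
\[
z_i(v)=\sum_{u:\,\cl(u)=i}w_{vu}\big(\one_Z(v)-\one_Z(u)\big).
\]
Here $\sum_{i,v\in Z}|z_i(v)|=\cut_E(Z)$ and $\sum_{i,v\in Z}z_i(v)^2\le\Lambda^{-0.8}|Z|$. Say that a set $Z$ \emph{fails} if it is connected in $E$, has size at most $K$, and satisfies $\Phi(Z)<\cut_E(Z)/\rho-\Lambda^{-0.3}|Z|$. A given set fails with probability at most $\exp(-\Lambda^{0.2}|Z|/2)$. A vertex lies in at most $(e\Lambda^{20})^s$ connected sets of size $s$, so it lies in a failing set with probability at most $1/\Lambda$. Fix a sketch for which at most $N/\Lambda$ vertices lie in failing sets. Put in $F$ the edges of $E$ that avoid these vertices, and make the queries of Lemma~\ref{l:sketch}.

Split $Y$ into its components $Z$ under $E$, so that $\cut'_E(Y)=\sum_Z\cut'_E(Z)$. A failing component meets no medium edge of $F$. Any other component has $\cut_E(Z)\le\rho\,(2\cut'_E(Z)+\Lambda^{-0.3}|Z|)$. The total contribution is therefore at most $\rho(2\Lambda+\Lambda^{0.95})=O(\Lambda^{1.175})$.

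\smallskip\noindent\textbf{Light edges.}
All light edges go into $F$, and in this part all weights and degrees refer to them. Let $D$ be the power of two in $[\Lambda^4,2\Lambda^4)$. Apply Lemma~\ref{l:harvey}, with $R=\Lambda^{20}$, to any set of columns of the weight matrix scaled by $R$. This splits any vertex set into two parts to which every vertex has the same weight, up to $\Lambda^{-9}$. Earlier errors are halved by each further split. Repeated splitting thus gives a partition into $r$ classes, and another into $D$ \emph{types}, such that for every vertex $v$,
\begin{equation}\label{eq:even}
\big|w(v,\text{class }i)-\deg(v)/r\big|\le\Lambda^{-9},\qquad
\big|w(v,\text{type }t)-\deg(v)/D\big|\le\Lambda^{-9}.
\end{equation}
All vertices of type $t$ use the same random buckets $h_t(i)$ and signs $\sigma_t(i)$. For $x\in\mathbb R^D$, let
\[
\Psi(x)=\frac1r\sum_{i,j}\Big|\sum_{t:h_t(i)=j}\sigma_t(i)x_t\Big|.
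\]
Let $\mathcal X$ be the set of vectors with at most $K$ non-zero entries, all of them multiples of $1/\Lambda$, and with $x\geq 0$ and $\|x\|_1\le K$. Then $|\mathcal X|\le\Lambda^{7K}$. Call an entry \emph{big} if it exceeds $\Lambda^{0.38}$, and write $x=x_{\rm big}+x_{\rm small}$. We fix buckets and signs with the following three properties.
\begin{enumerate}
\item[(i)] $\sum_{i,j}\big|\sum_{t:h_t(i)=j}\sigma_t(i)\big|\le4r^2\sqrt{D/r}$. By Markov's inequality this has probability at least $3/4$.
\item[(ii)] Any two types share a bucket for at most $L=\lceil\Lambda^{0.01}\rceil$ values of $i$. This fails with probability at most $D^2/L!=o(1)$.
\item[(iii)] $\Psi(x)\ge\|x_{\rm small}\|_1/\rho-\Lambda$ for all $x\in\mathcal X$. To see this, apply Lemma~\ref{l:hash} to the support of $x_{\rm small}$, with $z_i(t)=x_t/r$. The sum of squares is at most $\Lambda^{0.38}K/r\le\Lambda^{0.73}$. So (iii) fails with probability at most $\Lambda^{7K}\exp(-\Lambda^{1.27}/2)=o(1)$.
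\end{enumerate}
For $x\in\mathcal X$ and any bucket $B$, we have
$\big|\sum_{t\in B}\sigma_t(i)x_t\big|\ge\sum_{t\in B\text{ big}}\big(x_t-\sum_{t'\in B\setminus\{t\}}x_{t'}\big)$.
Indeed, this is the triangle inequality if $B$ has one big entry, and otherwise the right side is at most zero. Summing over buckets and using (ii) gives $\Psi(x)\ge\sum_{t\text{ big}}(x_t-LK/r)\ge\|x_{\rm big}\|_1/2$. Together with (iii),
\begin{equation}\label{eq:rip}
\|x\|_1\le2\Psi(x)+\rho\,(\Psi(x)+\Lambda)\qquad\text{for all }x\in\mathcal X .
\end{equation}

Make the queries of Lemma~\ref{l:sketch}. Given $Y$, let $x_t$ be the total degree of its vertices of type $t$. We compare $\Phi(Y)$ with $\Psi(x)$. By~\eqref{eq:even}, the terms $\one_Y(v)$ in the $b_{ij}(Y)$ give the sums defining $\Psi(x)$, up to a total error of $Kr\Lambda^{-9}$. By~\eqref{eq:even} and (i), the terms $\one_Y(u)$ of one vertex $u\in Y$ contribute at most $4r^{3/2}/\sqrt D+D\Lambda^{-9}=O(\Lambda^{-0.65})$. Hence $\Psi(x)\le\Phi(Y)+O(\Lambda^{0.6})\le3\Lambda$. Rounding $x$ down to $\mathcal X$ changes both $\|x\|_1$ and $\Psi(x)$ by at most $K/\Lambda$. So~\eqref{eq:rip} gives $\|x\|_1=O(\Lambda^{1.175})$. The light edges crossing $Y$ weigh at most $\|x\|_1$.
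\end{proof}

\subsection{Passing to a Sample}

Let $a$ be a labeling of some of the vertices on one side of a bipartite graph, and let $v$ be on the other side. The \textbf{plurality label} of $v$ is a label to which it has the most weight. Let $\miss(v,a)$ be the weight from $v$ to vertices carrying the other labels. We need a sample on which no labeling looks much better than it really is.

\begin{lemma}\label{l:sample}
Consider a bipartite graph with sides $L,R$, with $N$ vertices, degrees at most $1$, and edge weights at most $\eta$. Let $M\ge1$ and $\zeta=20M\sqrt\eta$. There is a set $P$ of at most $5N/M$ vertices such that
\begin{enumerate}
\item[(a)] $\sum_v|\deg(v)-M\,w(v,P)|\le\zeta N$;
\item[(b)] $\sum_{u\in R}\miss(u,a)\le4M\sum_{u\in R\cap P}\miss(u,a)+\zeta N$ for every labeling $a$ of $L\cap P$;
\item[(c)] $\sum_{v\in L}\miss(v,a)\le4M\sum_{v\in L\cap P}\miss(v,a)+\zeta N$ for every labeling $a$ of $R$.
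\end{enumerate}
\end{lemma}
\begin{proof}
Put each vertex in $P$ independently with probability $1/M$, and let $\xi_v$ be the indicator. Each term in (a) has expectation at most $\sqrt{M\eta}$. For a labeling $x\in\{\pm1\}^R$, we have $\miss(v,x)=\frac12(\deg(v)-|\sum_uw_{vu}x_u|)$. Let $\epsilon_v$ be independent random signs. Symmetrization and the contraction principle~\cite[Chapters 4 and 6]{LT} give
\begin{align*}
\E\max_x\sum_{v\in L}(1-M\xi_v)\,\miss(v,x)
&\le2M\,\E\max_x\sum_{v\in L}\epsilon_v\xi_v\,\miss(v,x)\\
&\le M\sum_{u\in R}\E\Big|\sum_{v\in L}\epsilon_v\xi_vw_{vu}\Big|\ \le\ MN\sqrt\eta .
\end{align*}
The maximum on the left is non-negative, as constant $x$ shows. Conditioned on $L\cap P$, the same bound holds for the sum over $R$ and sign labelings of $L\cap P$. By Markov's inequality, we can fix $P$ so that these two maxima, the sum in (a), and $|P|$ are all at most five times the bounds on their expectations.

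For a general labeling $a$, obtain $x$ by giving each label a random sign. Always $\miss(v,x)\le\miss(v,a)$. Conversely, let $w_\ell$ be the weight from $v$ to label $\ell$, let $d=\sum_\ell w_\ell>0$, and let $w_+$ and $w_-$ be the weights to the two signs. Then
\[
\E\,\miss(v,x)\ge\frac{\E[w_+w_-]}{d}=\frac{d^2-\sum_\ell w_\ell^2}{4d}\ge\frac{\miss(v,a)}4 .
\]
Averaging the inequalities for sign labelings proves (b) and (c).
\end{proof}

\subsection{The Recursion}

We can now prove Result~\ref{r:crude}.

\begin{theorem}\label{t:crude}
There are absolute constants $C,\Lambda_0$ such that the following holds for all $\Lambda\ge\Lambda_0$. Every bipartite graph with $N$ vertices and degrees at most $1$ has an edge set $F$, omitting weight at most $\Lambda^{-0.01}N$, for which $C\Lambda^{0.9}N$ queries certify
\[
\cut'(S)\le\Lambda\quad\Longrightarrow\quad\cut_F(S)\le\Lambda^{1.2}.
\]
\end{theorem}
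\begin{proof}
Fix a constant $M$ so large that $\theta:=10(M/2)^{-0.01}\le1/48$. We take $\Lambda_0$ large in terms of $M$, and $o(\cdot)$ refers to $\Lambda\to\infty$, uniformly in $N$. Let $\eps=\Lambda^{-0.01}$ and $\psi=\Lambda^{-0.02}$. We use induction on $N$, for all $\Lambda$ at once. If $N\le\Lambda^{0.9}$, query every edge. Otherwise, proceed as below, where $S$ denotes any set with $\cut'(S)\le\Lambda$.

\smallskip\noindent\textbf{Step 1: Recurse.}
Query the set $E_0$ of edges of weight at least $\eta=\Lambda^{-0.1}$. In Steps 1 to 3, weights and degrees refer to the other edges. Take $P$ from Lemma~\ref{l:sample}, noting that $\zeta=o(\eps)$. Among the edges inside $P$, drop those at vertices with $w(v,P)>2/M$. By (a), they weigh at most $2\zeta N/M$. Multiply the remaining weights inside $P$ by $M/2$, and apply the induction hypothesis with $M\Lambda/2$ in place of $\Lambda$. In the original units, we obtain an edge set which omits weight at most $\theta\eps N/M^2$, and in which $S$ has cut value at most $M\Lambda^{1.2}$.

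Apply Lemma~\ref{l:cluster} to this edge set, with parameter $\psi$. It partitions $P$ into clusters such that $S$ has at most $M\Lambda^{1.22}$ minority vertices. The total weight of all edges inside $P$ that join different clusters is
\[
W_0\le\theta\eps N/M^2+o(\eps N).
\]

\noindent\textbf{Step 2: Extend the clusters.}
Let $a$ label each vertex of $L\cap P$ by its cluster. Let $a_R$ give each vertex of $R$ its plurality label under $a$. Then let $a_L$ give each vertex of $L$ its plurality label under $a_R$. By (b) and then (c),
\[
W_1:=\sum_{u\in R}\miss(u,a)\le4MW_0+\zeta N,\qquad
W_2:=\sum_{v\in L}\miss(v,a_R)\le4MW_1+\zeta N .
\]
Let $E_1$ consist of the edges $vu$ with $v\in L\cap P$ and $a(v)=a_R(u)$. Call $u\in R$ \emph{good} if $\deg(u)\le2M\deg_{E_1}(u)$. We have $\deg_{E_1}(u)=w(u,P)-\miss(u,a)$. So if $u$ is not good, then
\[
\deg(u)\le2\,|\deg(u)-Mw(u,P)|+2M\,\miss(u,a).
\]
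Let $E_2$ consist of the edges $vu$ with $u$ good and $a_L(v)=a_R(u)$. The weight outside $E_0\cup E_2$ is at most
\[
W_2+2\zeta N+2MW_1\le24\theta\eps N+o(\eps N)\le\eps N/2+o(\eps N).
\]

\noindent\textbf{Step 3: Lift the bound.}
Query all degrees in $E_1$ and in $E_2$. Each cluster has a majority side with respect to $S$. Call a vertex \emph{deviant} if it is not on the majority side of the cluster given to it by $a_L$ or $a_R$. An edge of $E_1$ at a deviant $u\in R$ either crosses $S$ or ends at a minority vertex of $P$. We sum the $G'$-weights of these edges and use that the queried degrees agree in $G$ and $G'$. This gives
\[
\sum_{u\in R\text{ deviant}}\deg_{E_1}(u)\le\Lambda+M\Lambda^{1.22},
\qquad\text{and so}\qquad
\sum_{u\in R\text{ deviant}}\deg_{E_2}(u)\le2M(\Lambda+M\Lambda^{1.22}).
\]
In the same way, an edge of $E_2$ at a deviant $v\in L$ either crosses $S$ or ends at a deviant vertex of $R$. So the deviant vertices of $L$ have total $E_2$-degree at most $\Lambda+2M(\Lambda+M\Lambda^{1.22})$. Every edge of $E_2$ crossing $S$ has a deviant endpoint, and $\cut_{E_0}(S)\le\Lambda$. Therefore $\cut_{E_0\cup E_2}(S)\le10M^2\Lambda^{1.22}$.

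\smallskip\noindent\textbf{Step 4: Restore the exponent.}
Apply Lemma~\ref{l:cluster} to $E_0\cup E_2$, with parameter $\psi$, and let $E_3$ be its edges inside the new clusters. The minority vertices of $S$ form a set $Y$ with $|Y|\le10M^2\Lambda^{1.24}\le K$. Moreover, $\cut'_{E_3}(Y)=\cut'_{E_3}(S)\le\Lambda$. Lemma~\ref{l:small}, applied to $E_3$, gives $F\subseteq E_3$ with $\cut_F(S)=\cut_F(Y)\le\Lambda^{1.2}$. This step omits weight $o(\eps N)$, so the total omitted weight is at most $\eps N$.

\smallskip
Outside the recursive call we make at most $C_1\Lambda^{0.9}N$ queries, for an absolute constant $C_1$. The recursive call makes at most
\[
C\,(M\Lambda/2)^{0.9}\cdot5N/M\le(C/2)\,\Lambda^{0.9}N .
\]
So $C=\max(1,2C_1)$ works.
\end{proof}

\section{Approximate and Exact Certificates for Minimum Cut}\label{sec:exact}

If $G$ is disconnected, one query is a certificate. We therefore scale $G$ to have minimum cut value $1$. We prove the following two theorems, the second of which is Result~\ref{r:main}.

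\begin{theorem}\label{t:approx}
For $0<\delta\le1/2$, there are $\delta^{-O(1)}n$ queries certifying that $\cut'(S)\ge\min(3/2,\ \cut(S)-\delta)$ for all $S$.
\end{theorem}

\begin{theorem}\label{t:exact}
There are $O(n)$ queries certifying that the minimum cut value of $G'$ is $1$.
\end{theorem}

\subsection{Tools: Peeling and Moving Edges}

The first tool makes Theorem~\ref{t:crude} accurate, still on all but a small part of the weight.

\begin{lemma}[Peeling]\label{l:peel}
Let $0<\delta\le1/2$, and let $H$ have at most $N$ vertices and total weight at most $N$. Then $H=F+J$ for derived graphs $F$ and $J$, where $J$ has total weight at most $\delta N$, and $\delta^{-O(1)}N$ queries certify
\[
\cut'_H(S)\le2\quad\Longrightarrow\quad\cut_F(S)\le\cut'_F(S)+\delta .
\]
\end{lemma}
\begin{proof}
Replace each vertex $v$ by $k_v=\max(1,\lceil\deg(v)\rceil)$ left copies and $k_v$ right copies. Spread the weight of each edge $uv$ evenly over the $2k_uk_v$ left--right pairs formed by a copy of $u$ and a copy of $v$. This derived graph is bipartite, with at most $6N$ vertices and degrees at most $1$. Placing all copies of $v$ on the side of $v$ preserves cut values. So it is enough to find $F$ as an edge set of the new graph.

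Apply Theorem~\ref{t:crude} with $\Lambda=\max(\Lambda_0,(12/\delta)^{100})$. Then apply Lemma~\ref{l:cluster} to the resulting edge set with $\psi=1/\Lambda$, and let $F$ be its edges inside clusters. Each step omits weight at most $\delta N/2$. If $\cut'_H(S)\le2$, then the minority vertices form a set $Y$ with $|Y|\le\Lambda^3$.

Let $\tau=\delta/(2\Lambda^6)$. Query all degrees in $F$ and all edges of $F$ of weight at least $\tau$. Group the other edges of $F$ into at most $N/\tau+1$ bundles of weight below $2\tau$, and query the total weight of each bundle. By non-negativity, $w'_e-w_e\le2\tau$ for every $e\in F$. Since the degrees agree,
\[
\cut_F(S)-\cut'_F(S)=\cut_F(Y)-\cut'_F(Y)=2\sum_{e\in F,\ e\subseteq Y}(w'_e-w_e)\le2\tau|Y|^2\le\delta .\qedhere
\]
\end{proof}

The leftover graph $J$ is light, but it may still touch every vertex. The second tool moves it onto a few vertices.

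\begin{lemma}[Moving]\label{l:move}
Let $A$ and $J$ be derived graphs on the vertex set of $G$, such that $A+J$ has minimum cut value at least $1/2$. Let $J$ have total weight $W$, and let $0<\delta\le1$. There is a graph $J^*$ derived from $J$, with total weight at most $W$ and at most $1+700W/\delta$ non-isolated vertices, such that querying the degrees of $J$ certifies
\[
|\cut_{J^*}(S)-\cut_J(S)|\le\delta\,\cut_A(S)\qquad\text{and}\qquad|\cut'_{J^*}(S)-\cut'_J(S)|\le\delta\,\cut_A(S).
\]
\end{lemma}
\begin{proof}
Place mass $\deg_J(v)$ at each vertex $v$. We will find a set $R$ of at most $1+700W/\delta$ vertices, and route all the mass to $R$ along walks in $A$, with traffic at most $\delta w_e$ on each edge $e$ of $A$. Given this, let $\pi_v$ be the distribution of the destinations of the mass of $v$. Obtain $J^*$ by replacing each edge $uv$ with the product $\pi_u\times\pi_v$, scaled by the weight of $uv$, and deleting loops. The value of a cut $S$ changes by at most
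\[
\sum_v\deg_J(v)\,\Pr_{a\sim\pi_v}[S\text{ separates }v\text{ from }a]\le\delta\,\cut_A(S).
\]
The same bound holds for $J'$, because it has the same degrees.

It remains to find the routing. Call a non-empty proper vertex set $X$ \emph{weak} if $\cut_A(X)<1/4$. Minimal weak sets are pairwise disjoint, because $\cut_A(X\setminus Y)+\cut_A(Y\setminus X)\le\cut_A(X)+\cut_A(Y)$. Each has mass more than $1/4$, so there are at most $8W$ of them. Let $R_0$ contain one vertex from each, or one arbitrary vertex if there are none. After identifying $R_0$ to a single vertex, $A$ has minimum cut value at least $1/4$. By the Tutte--Nash-Williams theorem~\cite{Tutte,NW}, it has a random spanning tree $T$ with $\Pr[e\in T]\le8w_e$. We route in this contracted graph, and stop any walk that reaches $R_0$.

In round $i=0,1,\dots$, let $m_i$ be the total mass not yet routed, and let $\beta_i=2^{-i}\delta/32$. If $m_i\le\beta_i$, send all of it to $R_0$ along $T$, average over $T$, and stop. Otherwise, add to $R$ a sample of $\lceil6m_i/\beta_i\rceil$ vertices, drawn independently in proportion to the unrouted mass. For each $T$, list this mass in the order of first visits of an Euler tour of $T$. Cut the list into consecutive blocks of mass between $\beta_i/2$ and $\beta_i$, splitting the mass of a vertex if necessary. A block contains no sampled vertex with probability at most $e^{-3}<1/8$. Send every other block to one of its sampled vertices along its own stretch of the tour, and average over $T$. We can fix the sample so that $m_{i+1}\le m_i/8$.

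In round $i$, each edge of $T$ carries at most $2\beta_i$. So the total traffic on $e$ is at most $16w_e\sum_i\beta_i\le\delta w_e$. The ratio $m_i/\beta_i$ starts at $64W/\delta$ and falls by a factor of at least $4$ in each round. Hence the process stops, and at most $\sum_i7m_i/\beta_i\le600W/\delta$ vertices are sampled. Adding $R_0$ gives the bound on $|R|$.
\end{proof}

\subsection{Approximate Certificates}

\begin{proof}[Proof of Theorem~\ref{t:approx}]
We first take a sparse certificate in the sense of Nagamochi and Ibaraki~\cite{NI}. Lower the weights of $G$ to a minimal $J_0$ satisfying $\cut_{J_0}(S)\ge\min(2,\cut(S))$ for all $S$. By minimality, every edge of $J_0$ lies in a cut of value at most $2$. Deleting such cuts one after another removes all edges in fewer than $n$ steps, so $J_0$ has total weight at most $2n$. We regard $J_0$ as derived from $G$, by scaling each edge.

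Let $A_0$ be empty, $N_\ell=2n/2^\ell$, and $\delta_\ell=\delta/(12(\ell+1)^2)$. Then $\Delta:=\sum_\ell\delta_\ell\le\delta/6$. At the start of stage $\ell$, the graph $J_\ell$ has at most $N_\ell$ non-isolated vertices and total weight at most $N_\ell$. If $N_\ell<4$, we query its edges, set $F_\ell=J_\ell$, and stop. Otherwise we do the following.
\begin{enumerate}
\item Use Lemma~\ref{l:peel}, with parameter $\delta_\ell/2800$, to write $J_\ell=F_\ell+\widehat J_\ell$. Set $A_{\ell+1}=A_\ell+F_\ell$.
\item Use Lemma~\ref{l:move}, with $A_{\ell+1}$ and parameter $\delta_\ell$, to replace $\widehat J_\ell$ by $J_{\ell+1}$. This graph has at most $1+N_\ell/4\le N_{\ell+1}$ non-isolated vertices.
\end{enumerate}
Put $T_\ell=A_\ell+J_\ell=A_{\ell+1}+\widehat J_\ell$. Lemma~\ref{l:move} gives $\cut_{T_{\ell+1}}\ge(1-\delta_\ell)\cut_{T_\ell}$. Thus
\begin{equation}\label{eq:true}
\cut_{T_\ell}(S)\ge(1-\Delta)\min(2,\cut(S))\qquad\text{for all }\ell\text{ and }S.
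\end{equation}
In particular, the hypothesis of Lemma~\ref{l:move} holds at each stage. The number of queries is $\sum_\ell\delta_\ell^{-O(1)}N_\ell=\delta^{-O(1)}n$.

Now suppose $\cut'(S)<3/2$. We show by induction that $\cut'_{T_\ell}(S)\le\cut'(S)+3\sum_{i<\ell}\delta_i$, which is at most $2$. Assume this holds up to stage $\ell$. Then Lemma~\ref{l:peel} applies to $S$ at all these stages, and so
\[
\cut_{F_0+\dots+F_\ell}(S)\le\cut'_{F_0+\dots+F_\ell}(S)+\Delta\le\cut'_{T_\ell}(S)+\Delta\le3 .
\]
Lemma~\ref{l:move} now gives $\cut'_{T_{\ell+1}}(S)\le\cut'_{T_\ell}(S)+3\delta_\ell$, as required. At the last stage $T_\ell=F_0+\dots+F_\ell$, so the same display gives $\cut_{T_\ell}(S)\le\cut'(S)+4\Delta$. By~\eqref{eq:true}, $\min(2,\cut(S))\le\cut'(S)+6\Delta\le\cut'(S)+\delta<2$. Hence $\cut'(S)\ge\cut(S)-\delta$.
\end{proof}

\subsection{Exact Certificates}

Two cuts \textbf{cross} if each side of one meets each side of the other. Consider the graph whose nodes are the cuts of $G$ of value less than $6/5$, with crossing cuts adjacent. By a \textbf{component} we mean a connected component of this graph with at least two cuts. Its \textbf{atoms} are the maximal vertex sets that none of its cuts splits. We need the polygon representation of near-minimum cuts.

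\begin{lemma}[Bencz\'ur~\cite{Ben}; Bencz\'ur and Goemans~\cite{BG}]\label{l:polygon}
Every component $\cC$ has a cyclically ordered list $O_1,\dots,O_m$ of some of its atoms, called the outside atoms, with the following property. Each cut of $\cC$ splits this list into two arcs of at least two atoms each, and distinct cuts of $\cC$ split it differently.
\end{lemma}

The next two facts are standard. For completeness, we prove them in Appendix~\ref{app}.

\begin{lemma}\label{l:count}
(a) If a cut crosses no cut of a component $\cC$, then one of its sides lies within an atom of $\cC$. (b) The components have at most $8n$ outside atoms in total.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
Query one minimum cut, and make the queries of Theorem~\ref{t:approx} with $\delta=0.01$. Only cuts of value at most $1.01$ in $G$ can now have value below $1$ in $G'$. Those that belong to no component are pairwise non-crossing. There are at most $2n$ of them, and we query them all. By Lemma~\ref{l:count}(b), it suffices to handle a component $\cC$ with $m$ outside atoms using $O(m)$ queries.

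For $0\le i<j\le m-1$, let $f(i,j)$ be the least value of $\cut(S)$ over all unions $S$ of atoms whose outside atoms are exactly $O_{i+1},\dots,O_j$. Define $f'$ in the same way from $G'$, using the same atoms. We call $i$ the row and $j$ the column, and note that $f\ge1$. Applying submodularity to the union and intersection of two minimizers gives
\begin{equation}\label{eq:monge}
f(i,j)-f(i^*,j)\ \ge\ f(i,j^*)-f(i^*,j^*)\qquad\text{for }i<i^*<j\le j^*,
\end{equation}
and the same holds for $f'$.

\begin{claim}\label{c:pin}
If $f(i,j)\le1.1$, then one more query certifies $f'(i,j)=f(i,j)$.
\end{claim}
\noindent
To prove the claim, consider the sets of value below $6/5$ in the definition of $f(i,j)$. By Lemma~\ref{l:count}(a), each is a cut of $\cC$ or has a single outside atom as one side. By Lemma~\ref{l:polygon}, there is therefore only one such set. Query it. Every competing set has value at least $1.19$ in $G'$, and the claim follows. We refer to this query as \emph{pinning} the entry $(i,j)$.

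Call $(i,j)$ \emph{critical} if $f(i,j)\le1.01$. It is enough to certify $f'\ge1$ on critical entries. A critical entry is a \emph{record} if $f(i,j)<f(i_0,j)$ for all $i_0<i$. For a row $i$ that contains a record, let $e(i)$ be the column of its last record. Among such rows, let $p(i)$ be the last row before $i$, and $s(i)$ the first row after $i$, whose value of $e$ is at least $e(i)$. We pin the following entries, whenever they exist and have value at most $1.1$.
\begin{enumerate}
\item In each column, the record in the last row that has one.
\item In each row $i$, the first critical entry $(i,j_0)$ that is not a record, together with an entry $(i_0,j_0)$ such that $i_0<i$ and $f(i_0,j_0)\le f(i,j_0)$.
\item For each row $i$ with a record, the entries in column $e(i)$ and rows $p(i)$, $i$ and $s(i)$.
\end{enumerate}
This takes at most $6m$ queries. Suppose that some critical entry has $f'(i,j)<1$. Choose one for which the pair $(f(i,j),i)$ is lexicographically least.

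If $(i,j)$ is not a record, take $i_0$ and $j_0\le j$ from item 2. The inequality between rows $i_0$ and $i$ holds in column $j_0$ for both $f$ and $f'$. By~\eqref{eq:monge}, it also holds in column $j$. So $(i_0,j)$ contradicts the choice of $(i,j)$.

Hence $(i,j)$ is a record. It is not pinned, so by item 1 its column has a record in a later row. Thus the set $I$ of rows $i^*$ with $i<i^*<j\le e(i^*)$ is non-empty. We find $i^*\in I$ and $j^*\ge j$ such that $(i,j^*)$ and $(i^*,j^*)$ are both pinned and $f(i^*,j^*)<f(i,j^*)$.
\begin{itemize}
\item Suppose some row of $I$ has $e$-value at least $e(i)$. Take $i^*=s(i)\in I$ and $j^*=e(i)$. The last record of row $i^*$ and~\eqref{eq:monge} give $f(i^*,j^*)<f(i,j^*)\le1.01$. Both entries are pinned by item 3 for row $i$.
\item Otherwise, take the first row $i^*\in I$ with the largest $e$-value, and let $j^*=e(i^*)$. Then $p(i^*)=i$. We have $f(i^*,j^*)<f(i,j^*)$ because $(i^*,j^*)$ is a record. By~\eqref{eq:monge}, $f(i,j^*)\le f(i,j)+f(i^*,j^*)-f(i^*,j)\le1.02$. Both entries are pinned by item 3 for row $i^*$.
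\end{itemize}
In either case,~\eqref{eq:monge} gives $f(i^*,j)<f(i,j)$ and $f'(i^*,j)<f'(i,j)<1$. This again contradicts the choice of $(i,j)$.
\end{proof}

\appendix
\section{Counting the Outside Atoms}\label{app}

\begin{proof}[Proof of Lemma~\ref{l:count}]
(a) Let the cut be $(X,\overline X)$. Each cut of $\cC$ has a side contained in $X$ or a side contained in $\overline X$. Cuts of these two kinds have disjoint sides, and so do not cross. Since $\cC$ is connected, all its cuts are of one kind, say the first. Then none of them splits $\overline X$.

(b) Let $\cC$ and $\cC^*$ be distinct components. By (a), each cut of $\cC^*$ has a side within an atom of $\cC$. Crossing cuts must use the same atom, so one atom $A$ serves for all of $\cC^*$. Hence the complement of $A$ lies within an atom $A^*$ of $\cC^*$.

From each component take the $m-3$ nested cuts $O_1\cup\dots\cup O_j$, for $2\le j\le m-2$. A cut taken from $\cC$ has a side avoiding $A$, and this side lies within $A^*$. A cut taken from $\cC^*$ has a side avoiding $A^*$. So the two cuts do not cross. They are also distinct, since each side of the second contains at least two atoms of $\cC^*$. A family of pairwise non-crossing cuts has at most $2n$ members, so $\sum_\cC(m-3)\le2n$. Finally, $m\le4(m-3)$ because $m\ge4$.
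\end{proof}

\end{document}
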